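\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Bose-Einstein condensation of interacting bosons on the comb graph:
coupling threshold and filling of the states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Bose-Hubbard model on the $L\times L$ comb at positive
temperature and fixed filling. Free bosons on this network are known to
condense on many states at once. We prove that the condensate survives an
on-site repulsion $U$, with $LU\to g$, if and only if $g$ is finite. The
critical temperature does not depend on $g$, and the total filling of the
condensate is given exactly by a nonlinear equation on a single finger. In the
whole condensed phase the $j$-th eigenvalue of the one-particle density matrix
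is of order $L^2/j^2$, so that infinitely many states are macroscopically
occupied, and the correlations along the backbone fall off linearly with the
distance. The proof combines an entropy estimate, a sum rule for the current,
and an inequality valid for any density interaction on any graph.
\end{abstract}

\maketitle

\section{Introduction}

Optical lattices and Josephson junction arrays allow one to place bosons on
networks of prescribed shape, and the shape alone can produce Bose-Einstein
condensation (BEC). The standard example is the comb, where free bosons
condense at finite temperature on a hidden band of states bound to the backbone
\cite{epl}. Buonsante, Burioni, Cassi and Vezzani \cite{bbcv} computed the
filling of these states. They found that the ground state holds only part of
the condensate, the rest being shared by the lowest excited states, and that
the two-point function consequently varies over macroscopic distances. In the
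terminology of Ref.~\cite{blp} this is condensation of type II.

Later rigorous work extended the theory to large classes of networks, still for
free particles \cite{matsui,fgi}. In particular, Fidaleo, Guido and Isola showed
that on the comb a condensate is incompatible with a finite local density. This
makes the interaction hard to neglect: on a comb of $L^2$ sites each backbone
site holds of the order of $L$ particles, so an on-site repulsion $U$ has a total
energy of order $UL^3$.

The interacting comb has been studied by mean-field, Monte Carlo and
renormalization group methods, mainly with a view to its quantum phases
\cite{conf,rp}. There are rigorous results for other localized condensates.
Repulsion destroys the condensate in a bound state of a quantum graph \cite{bk},
and both existence and absence of BEC are known at zero temperature in the
Kac-Luttinger model \cite{bkps}. For elongated interacting gases, coherence
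limited by phase fluctuations is predicted by spin-wave theory and seen in
simulations \cite{psw}. To our knowledge it has not been proved that the
condensate of Ref.~\cite{bbcv} survives a repulsion.

In the following we determine the couplings for which it does, and we show that
it is always of type II. The threshold is $U\sim 1/L$, larger by a factor $L^2$
than the coupling at which the interaction energy becomes comparable with the
temperature. At the threshold this energy is extensive, while the relevant level
spacing is of order $L^{-2}$.

Section II defines the model and states the result. In Section III we compare
the Gibbs state with that of a free model. Passing to a classical field by
coherent states and relative entropy is an idea from the derivation of nonlinear
Gibbs measures \cite{lnr}; here the relative entropy may diverge, and we use it
through Talagrand's transport inequality. In Section IV we compute the total
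filling of the condensate, and in Section V we prove that it is coherent over
macroscopic distances. Section VI gives a general inequality which completes the
proof, and Section VII contains our conclusions.

\section{The interacting bosonic model on the comb graph}

We use the periodic comb of Ref.~\cite{bbcv}, with sites
$i=(x,y)\in\mathbb Z_L\times\mathbb Z_L$. Each finger $x={\rm const}$ is a ring,
and the fingers are joined only by the ring $y=0$, the backbone. If $A$ is the
adjacency matrix and $n_i=a_i^\dagger a_i$, the Hamiltonian is
\begin{equation}
H=-t\sum_{i,j}A_{ij}a_i^\dagger a_j+\frac U2\sum_i n_i^2,\qquad U\ge0 .
\label{ham}
\end{equation}
We set $t=1$. The state is $\Gamma=Z^{-1}e^{-\beta(H-\mu N)}$, with $\beta=1/T$
and $N=\sum_in_i$. The chemical potential $\mu=\mu_L$ is fixed by
$\av N=fL^2$. Writing $n_i(n_i-1)$ in (\ref{ham}) would only shift $\mu_L$.

Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the density matrix
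$\gamma_{ij}=\av{a_j^\dagger a_i}$. Following Penrose and Onsager \cite{po}, BEC
means that $\lambda_1$ is of order $L^2$. On the backbone we write
$a_x=a_{(x,0)}$ and $C(d)=\av{a_0^\dagger a_d}$. We call $n_b$ the occupation of
one backbone site and $N_b$ that of the whole backbone. Translation invariance in
$x$ gives $\av{n_i}\le fL$ for every site.

With $F(E)=(e^{\beta E}-1)^{-1}$, the filling of a free linear chain is
\begin{equation}
f_{\rm th}(\mu)=\int_0^{2\pi}\frac{dq}{2\pi}\,F(-2\cos q-\mu),\qquad \mu<-2 .
\end{equation}
It is strictly increasing and diverges as $\mu\to-2$. The lowest eigenvalue $E_0$
of $-A$ tends to $-\sqrt8$ \cite{epl}, and the free model condenses when
$f>f_c=f_{\rm th}(-\sqrt8)$, that is for $T<T_C$.

For $f>f_c$ and $0<g<\infty$ consider the equations
\begin{equation}
-w_{y+1}-w_{y-1}-2\delta_{y0}w_0+w_y^3=\mu w_y\quad(y\in\mathbb Z),\qquad
f=f_{\rm th}(\mu)+\frac1g\sum_yw_y^2 .
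\label{nls}
\end{equation}
We show in Section IV that they have exactly one solution $(\mu_g,w)$ with
$-\sqrt8<\mu_g<-2$ and $w$ positive and square summable. Setting $\mu_0=-\sqrt8$,
we define
\begin{equation}
n_{TD}(g)=f-f_{\rm th}(\mu_g)>0,\qquad 0\le g<\infty .
\end{equation}

Throughout, $X\lesssim Y$ means $X\le cY$ for all large $L$, with $c$ depending
only on $T$, $f$ and $g$. The symbol $\asymp$ means that both $\lesssim$ and
$\gtrsim$ hold.

\medskip\noindent
{\bf Theorem.} {\it Fix $T>0$ and $f>0$, and let $U=U_L\ge0$ satisfy
$LU_L\to g\in[0,\infty]$.

(a) If $g=\infty$ or $f\le f_c$, then $\lambda_1/L^2\to0$.

(b) If $g<\infty$ and $f>f_c$, then
\begin{equation}
\lambda_j\asymp\frac{L^2}{j^2}\qquad\text{uniformly for }1\le j\le\sqrt L,
\label{main1}
\end{equation}
and for every fixed $\ell\ge1$, with constants independent of $\ell$,
\begin{equation}
n_{TD}(g)-\frac1{L^2}\sum_{j\le\ell}\lambda_j\asymp\frac1\ell .
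\label{main2}
\end{equation}

(c) Under the assumptions of (b), $C(0)\asymp L$ and
\begin{equation}
C(0)-C(d)\asymp d\qquad\text{uniformly for }\sqrt L\le d\le L/2 .
\label{main3}
\end{equation}}

Equation (\ref{main2}) says that the macroscopically occupied states add up to
exactly $n_{TD}(g)$, while no finite set of them does. The case $U=0$ is the one
solved in Ref.~\cite{bbcv}.

\section{The comparison with a free model}

In Sections III--V we assume $g<\infty$. Let us first restrict the chemical
potential. The function $P(\mu)=T\ln Z$ is convex, nonnegative, and not larger
than at $U=0$. For $\mu\le-6$ this gives
$\av N\le P(\mu+1)\lesssim L^2e^{\beta\mu}$, so $\mu_L$ is bounded from below.
We fix $\mu_*\in(-\sqrt8,-2)$ with $f_{\rm th}(\mu_*)>f$ and work at
$\mu=\min(\mu_L,\mu_*)$, where $\av N\le fL^2$. Section IV will show that
$\mu=\mu_L$.

\subsection{The one-particle operator}

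Let $A_F$ be the adjacency matrix of a finger and $P_0$ the projector on $y=0$.
Let $\nabla$ be the forward difference in $x$ and $D=\nabla^\dagger\nabla$. The
eigenvalues of $D$ are $2-2\cos p\asymp p^2$, with $p=2\pi k/L\in(-\pi,\pi]$. Then
$-A=h_0+DP_0$, where $h_0=-A_F-2P_0$ acts on $y$ and has lowest eigenvalue $E_0$.
We put $\delta_\pm=\max\{\pm(\mu-E_0),0\}$ and $\eta=-2-\mu\asymp1$.

Let $w\ge0$ minimize, on one finger,
\begin{equation}
\mathcal E_\mu(w)=\av{w,(h_0-\mu)w}+\tfrac12\sum_yw_y^4 .
\end{equation}
Set $m_L=\|w\|^2$ and $h_\perp=h_0-\mu+w^2$. If $\mu\le E_0$, then $w=0$.
Otherwise $w\ne0$ and $h_\perp w=0$, so $w$ is strictly positive and is the ground
state of $h_\perp$. In both cases $h_\perp$ has lowest eigenvalue $\delta_-$, with
a positive normalized eigenvector $\omega$, and $w=\sqrt{m_L}\,\omega$.

Since $h_\perp\ge\eta-2P_0$, the second eigenvalue of $h_\perp$ is at least
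$\eta$, and
\[
2\omega_0^2\ge\eta-\delta_-=\min(-2-\mu,-2-E_0)\gtrsim1 .
\]
The equation for $w$ gives $m_L^2\omega_0^4\le\sum_yw_y^4\le\delta_+m_L$, while
$0\le h_\perp\le h_0-\mu+m_L$ gives $\delta_+\le m_L$. Hence
\begin{equation}
w_0^2\asymp m_L\asymp\delta_+ .
\label{mass}
\end{equation}

On the comb we define $h=h_\perp+DP_0$ and $\tau=L^{-2}$. Let $\Pi$ project on
$\omega$ in the variable $y$, and let $Q=1-\Pi$. The range of $\Pi$ plays the role
of the hidden band. From $h_\perp\ge\delta_-\Pi+\eta Q$ and
$\omega_0^2\Pi\le2(P_0+Q)$ we get
\begin{equation}
Q+(D+\delta_-+\tau)\Pi\;\lesssim\;h+\tau\;\lesssim\;1 .
\label{gap}
\end{equation}
We will repeatedly use $L^{-1}\sum_p(p^2+s)^{-1}\lesssim s^{-1/2}$ for $s\ge\tau$.

\subsection{The entropy estimate}

Let $\phi_{(x,y)}=w_y/\sqrt U$, with $\phi=0$ when $w=0$ (in particular when
$U=0$). Then $h\phi=0$, and completing the square gives
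\[
H-\mu N=\sum_{i,j}h_{ij}a_i^\dagger a_j+\frac U2V+{\rm const},\qquad
V=\sum_i(n_i-\phi_i^2)^2 .
\]
Let $\Gamma_0$ be the free Gibbs state with one-particle operator $h+\tau$, and
let $S(\Gamma')=\Tr\Gamma'(\ln\Gamma'-\ln\Gamma_0)$. By the Gibbs variational
principle, $\Gamma$ minimizes
\begin{equation}
TS(\Gamma')-\tau\av N_{\Gamma'}+\frac U2\av V_{\Gamma'} .
\label{var}
\end{equation}

Put $\kappa^2=\max(\delta_+,UL,\tau)\lesssim1$. As a trial state we take the free
Gibbs state of $h+\tau+\kappa^2\Pi$, displaced by $a_i\to a_i+\phi_i$. The
displacement adds $\tau\|\phi\|^2$ to $TS$ and $\|\phi\|^2$ to $\av N$, and these
cancel in (\ref{var}). Before the displacement, $TS$ is at most the difference of
the two free energies. Using $F(E)\le T/E$ and (\ref{gap}), this difference is
\[
\int_0^{\kappa^2}\Tr\Pi F(h+\tau+s\Pi)\,ds
\lesssim\int_0^{\kappa^2}\frac{L\,ds}{\sqrt{\tau+s}}\lesssim\kappa L .
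\]
In the same way, the site occupations before the displacement satisfy
$\sigma_{(x,y)}\lesssim1+\omega_y^2/\kappa$. Wick's theorem and (\ref{mass}) give
\[
U\av V_{\Gamma'}=U\sum_i\big[\phi_i^2(2\sigma_i+1)+2\sigma_i^2+\sigma_i\big]
\lesssim\frac{Lm_L}\kappa+UL^2+\frac{UL}{\kappa^2}\lesssim\kappa L .
\]
Since $\tau\av N\le f$ and $\kappa L\ge1$, we conclude that
\begin{equation}
S(\Gamma)\lesssim\kappa L,\qquad
U\av{(n_b-\phi_b^2)^2}\lesssim\kappa ,
\label{entropy}
\end{equation}
where $\phi_b$ is the value of $\phi$ on the backbone.

The term $\delta_+$ can be dropped from the definition of $\kappa$. Let
$\kappa_0^2=\max(UL,\tau)$, so that $U\le\kappa_0^3$. If $\kappa^2=\delta_+$, then
(\ref{mass}) and (\ref{entropy}) give
\[
\kappa^2\lesssim U\phi_b^2\lesssim U\av{n_b}+\sqrt{\kappa U}
\lesssim\kappa_0^2+\kappa^{1/2}\kappa_0^{3/2},
\]
and therefore $\kappa\lesssim\kappa_0$. From now on
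\begin{equation}
\kappa^2=\max(UL,L^{-2}) .
\end{equation}
With this value (\ref{entropy}) still holds, and $\delta_+\lesssim\kappa^2$.
Physically, $1/\kappa$ is the healing length along the backbone.

\subsection{The classical field}

Let $\psi\in\mathbb C^{L^2}$ be the random field with density
$\pi^{-L^2}\av{\psi|\Gamma|\psi}$, where $|\psi\rangle$ is a normalized coherent
state. Its moments are the antinormally ordered expectations in $\Gamma$; for
instance $\E\,\psi_i\bar\psi_j=\gamma_{ij}+\delta_{ij}$. The field $\psi^0$
associated with $\Gamma_0$ is a centered circular complex Gaussian with covariance
\begin{equation}
R=\big(1-e^{-\beta(h+\tau)}\big)^{-1}\asymp(h+\tau)^{-1}
\lesssim Q+(D+\delta_-+\tau)^{-1}\Pi .
\label{cov}
\end{equation}

We use two known facts. First, a measurement cannot increase relative entropy
\cite{lind}. Hence the relative entropy of the law of $\psi$ with respect to that
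of $\psi^0$ is at most $S(\Gamma)$. Second, Talagrand's inequality \cite{tal}
states that a law on $\mathbb R^n$ with relative entropy $S$ with respect to the
standard Gaussian can be coupled to it with mean square distance at most $2S$.

Applying this to $R^{-1/2}\psi$, we realize both fields on one probability space
so that
\begin{equation}
\psi=\psi^0+\chi,\qquad \E\av{\chi,(h+\tau)\chi}\lesssim\kappa L .
\label{coupling}
\end{equation}
After a uniform random shift in $x$, the joint law is translation invariant. No
independence between $\psi^0$ and $\chi$ is assumed.

\section{The total filling of the condensate}

Let us first count the particles outside the hidden band. By (\ref{gap}),
(\ref{cov}) and (\ref{coupling}),
\begin{equation}
\|QRQ\|\lesssim1,\qquad \E\|Q\chi\|^2\lesssim L .
\label{Qbounds}
\end{equation}
The triangle inequality then gives $\Tr Q\gamma=\Tr QF(h+\tau)+O(L^{3/2})$. It also
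gives the first of the bounds
\begin{equation}
\|Q\gamma Q\|\lesssim L,\qquad \|\gamma-\Pi\gamma\Pi\|\lesssim L^{3/2},
\label{blocks}
\end{equation}
and the second follows from the first and $0\le\gamma\le fL^2$.

At momentum $p$ the operator $h+\tau$ reduces to
$h_p=-A_F-\mu+w^2+\tau-2\cos p\,P_0$, which has at most one eigenvalue below
$\eta$. Let $\tilde F(E)=F(\max(E,\eta))$, a bounded Lipschitz function. The
operator $F(h_p)-\tilde F(h_p)$ has rank at most one and lies between $0$ and
$F(h_p)$. By (\ref{Qbounds}), $\Tr QF(h_p)=\Tr\tilde F(h_p)+O(1)$. Moreover $h_p$
differs from $-A_F-\mu$ by $O(1)$ in trace norm, which bounds the sum of the
differences of the ordered eigenvalues. Hence
$\Tr\tilde F(h_p)=Lf_{\rm th}(\mu)+O(1)$, and
\[
\Tr Q\gamma=f_{\rm th}(\mu)L^2+O(L^{3/2}) .
\]
Since $\av N\le fL^2$, this excludes $\mu=\mu_*$ for large $L$. Thus $\mu=\mu_L$ and
\begin{equation}
\Tr\Pi\gamma=[f-f_{\rm th}(\mu_L)]L^2+O(L^{3/2}) .
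\label{band}
\end{equation}

Write $\psi_x=\psi_{(x,0)}$ and $b_x=\sum_y\omega_y\psi_{(x,y)}$. Then
$\psi_x-\omega_0b_x=(Q\psi)_{(x,0)}$, and (\ref{Qbounds}) yields
\begin{equation}
\E|\psi_x-\omega_0b_x|^2\lesssim1,\qquad
\av{n_b}=\frac{\omega_0^2}L\Tr\Pi\gamma+O(\sqrt L) .
\label{bb}
\end{equation}
If $\delta_->0$, equations (\ref{gap}), (\ref{cov}) and (\ref{coupling}) also give
$\Tr\Pi\gamma\lesssim L/\sqrt{\delta_-}+\kappa L/\delta_-$. Therefore
\begin{equation}
\Tr\Pi\gamma\ge\varepsilon L^2\quad\Longrightarrow\quad
\delta_-\le c_\varepsilon\,\kappa/L .
\label{dminus}
\end{equation}

We can now identify the limit of (\ref{band}). There are three cases.

{\it The case $f\le f_c$.} If $\Tr\Pi\gamma\ge\varepsilon L^2$ along a subsequence,
then (\ref{dminus}) gives $\liminf\mu_L\ge-\sqrt8$ along it, which contradicts
(\ref{band}). So $\Tr\Pi\gamma=o(L^2)$, and (\ref{blocks}) proves part (a) for
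finite $g$.

{\it The case $f>f_c$, $g=0$.} Here $\delta_+\lesssim\kappa^2\to0$, so (\ref{band})
gives $\Tr\Pi\gamma\gtrsim L^2$. Then $\delta_-\to0$ as well, and
$\mu_L\to-\sqrt8$.

{\it The case $f>f_c$, $g>0$.} By (\ref{entropy}),
$\av{n_b}=\omega_0^2m_L/U+O(\sqrt L)$. Comparing with (\ref{band}) and (\ref{bb}),
\[
f=f_{\rm th}(\mu_L)+m_L/g+o(1) .
\]
By (\ref{mass}) and $f>f_c$, every limit point of $\mu_L$ exceeds $-\sqrt8$, and
$m_L$ stays away from zero. For $y\ne0$ the minimizer satisfies
$w_{y+1}+w_{y-1}\ge(2+\eta)w_y$. The maximum principle gives
$w_y\le2w_0e^{-a|y|}$ for $|y|\le L/2$, where $2\cosh a=2+\eta$. Every subsequence
of $(\mu_L,w)$ thus has a further subsequence converging, in
$\mathbb R\times\ell^2(\mathbb Z)$, to a solution of (\ref{nls}) with $w>0$.

To prove uniqueness, let $w$ be any positive $\ell^2$ solution of the first
equation in (\ref{nls}). The corresponding $h_\perp$ on $\ell^2(\mathbb Z)$ has a
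positive null vector, so it is nonnegative. For real $u$,
\[
\mathcal E_\mu(u)-\mathcal E_\mu(w)=\av{u,h_\perp u}+\tfrac12\sum_y(u_y^2-w_y^2)^2 .
\]
Thus $w$ is the only positive minimizer of $\mathcal E_\mu$. Adding the minimality
inequalities for two solutions gives $(\mu-\mu')(\|w\|^2-\|w'\|^2)\ge0$. The right
side of the second equation in (\ref{nls}) is then strictly increasing in $\mu$,
and the solution is unique.

For all $f>f_c$ and $g<\infty$ we have therefore shown that
\begin{equation}
L^{-2}\Tr\Pi\gamma\to n_{TD}(g),\qquad C(0)=\av{n_b}\asymp L .
\label{total}
\end{equation}
This is not yet BEC, because the particles could be spread over the $L$ states of
the band.

\section{Coherence properties along the backbone}

Let $f>f_c$. The main estimate of the paper is
\begin{equation}
2[C(0)-C(d)]+2=\E|\psi_d-\psi_0|^2\lesssim d,\qquad 1\le d\le L/2 .
\label{holder}
\end{equation}
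The entropy estimate proves it up to the healing length. Beyond that length the
repulsion keeps the modulus of the field nearly constant, and we control its phase
through the current.

\subsection{Short distances}

By (\ref{cov}), the Fourier modes of $\psi^0$ on the backbone are independent, with
variances even in $p$ and $\lesssim(p^2+\tau)^{-1}$. Let $\zeta_x$ be the part of
$\psi^0_x$ with $|p|>\kappa$, and put $v_x=\psi_x-\zeta_x$. Thus $v$ is the sum of
$\chi$ and the low modes of $\psi^0$. Summing over $p$, and using (\ref{coupling})
with $h\ge DP_0$, we obtain
\begin{equation}
\E|\nabla v_x|^2\lesssim\kappa,\qquad \E|\zeta_x|^2\lesssim\frac1\kappa,\qquad
\E|\zeta_d-\zeta_0|^2\lesssim d .
\label{split}
\end{equation}
It remains to prove $\E|v_d-v_0|^2\lesssim d$. For $d\le1/\kappa$ this follows from
$\E|v_d-v_0|^2\lesssim d^2\kappa$.

Suppose from now on that $1/\kappa<d\le L/2$. Then $\kappa^2=UL$. Whenever this
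equality holds, (\ref{entropy}) gives
\begin{equation}
{\rm Var}(n_b)\lesssim L/\kappa,\qquad \av{n_b^2}\lesssim L^2 .
\label{variance}
\end{equation}
Let $r^2=\E|\psi_x|^2\asymp L$. The variance of $|\psi_x|^2$ is
${\rm Var}(n_b)+\av{n_b}+1$, and $(|\psi_x|-r)^2\le(|\psi_x|^2-r^2)^2/r^2$. Together
with (\ref{split}), this shows that $\rho_x=|v_x|$ satisfies
\begin{equation}
\E(\rho_x-r)^2\lesssim1/\kappa .
\label{modulus}
\end{equation}

\subsection{The sum rule for the current}

In this subsection and the next, sums over $x$ run from $0$ to $d-1$. Define
\[
J=\frac1{2i}\sum_x(a_x^\dagger a_{x+1}-a_{x+1}^\dagger a_x),\qquad
K=\sum_x(a_x^\dagger a_{x+1}+a_{x+1}^\dagger a_x) .
\]
Inserting a phase $e^{\pm i\theta}$ in the hopping on these $d$ links turns $H$ into
$H_\theta=H+2J\sin\theta+K(1-\cos\theta)$. In the occupation basis the off-diagonal
elements of $-H$ are nonnegative, and those of $-H_\theta$ have the same moduli. The
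Dyson expansion then gives the diamagnetic inequality
$\Tr e^{-\beta H_\theta}\le\Tr e^{-\beta H}$ at each particle number \cite{simon}.
Taking the second derivative at $\theta=0$ and summing over $N$,
\[
(J,J)\le\frac T4\av K\lesssim dL ,
\]
where $(J,J)=\int_0^1\Tr(\Gamma^sJ\Gamma^{1-s}J)\,ds$ is the Duhamel function.

We pass to $\av{J^2}$ in the standard way \cite{dls}. Applying $z\coth z\le1+z^2/3$
to each term of the spectral representation gives
\[
\av{J^2}\le(J,J)+\frac\beta{12}\av{[J,[H,J]]} .
\]
The hopping contributes to the double commutator $O(d)$ terms $a_i^\dagger a_j$, each
of average $O(L)$. The interaction contributes $U$ times $O(d)$ monomials of degree at
most four in the backbone operators. Each has average $O(L^2)$, by the Schwarz
inequality and (\ref{variance}). Since $UL\lesssim1$, we get $\av{J^2}\lesssim dL$.

Write $J=\sum B_{ij}a_i^\dagger a_j$, where $\Tr B=0$, and let
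$\mathcal J(\psi)=\av{\psi,B\psi}=\sum_x{\rm Im}(\bar\psi_x\psi_{x+1})$. Antinormal
ordering gives
\begin{equation}
\E\,\mathcal J(\psi)^2=\av{J^2}+\Tr B^2(\gamma+1)\lesssim dL .
\label{current}
\end{equation}

\subsection{From the current to the phase}

Call a random variable $X$ {\it controlled} if $|X|\le X_1+X_2$, with $X_1,X_2\ge0$,
$\E X_1\lesssim d$ and $\E X_2^2\lesssim dL$. A sum of a fixed number of controlled
variables is controlled. Since $r^2\asymp L$, a controlled variable satisfies
\begin{equation}
\E\min(1,X^2/r^4)\lesssim d/L .
\label{controlled}
\end{equation}

We claim that $\mathcal J(v)$ is controlled. A summation by parts gives
\[
\mathcal J(\psi)=\mathcal J(v)+\mathcal J(\zeta)
+{\rm Im}(\bar v_d\zeta_d-\bar v_0\zeta_0)
-\sum_x{\rm Im}\big[\nabla\bar v_x\,(\zeta_x+\zeta_{x+1})\big] .
\]
The left side is controlled by (\ref{current}). The last sum has mean modulus
$\lesssim d$ by (\ref{split}). The boundary terms are controlled by
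$|v_x\zeta_x|\le|\rho_x-r||\zeta_x|+r|\zeta_x|$, together with (\ref{split}),
(\ref{modulus}) and $1/\kappa<d$.

For the remaining term, write $\mathcal J(\zeta)={\rm Im}\av{\zeta,I\nabla\zeta}$,
where $I$ projects on $0\le x<d$. The covariance $R_\zeta$ of $\zeta$ is real, so
$\mathcal J(\zeta)$ has mean zero. Since $\|\nabla R_\zeta\nabla^\dagger\|\lesssim1$,
Wick's theorem gives
\[
\E\,\mathcal J(\zeta)^2\le\Tr(I\nabla R_\zeta\nabla^\dagger IR_\zeta)
\lesssim\Tr(IR_\zeta)\lesssim d/\kappa\le dL .
\]
This proves the claim.

Next we use the product of the modulus deviation and the gradient, as in the estimate
of Modica and Mortola \cite{mm}. Let
\[
Y=(\rho_0-r)^2+\sum_x\big(|\rho_x-r|+|\rho_{x+1}-r|+|\nabla v_x|\big)|\nabla v_x| .
\]
In the mixed terms the factors $\kappa^{1/2}$ and $\kappa^{-1/2}$ from (\ref{split})
and (\ref{modulus}) cancel. Hence
\[
\E Y\lesssim\kappa^{-1}+d+d\kappa\lesssim d .
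\]
This cancellation is what makes the bound uniform in the coupling.

Telescoping shows that $(\rho_x-r)^2\le Y$ for $0\le x\le d$. So, on the event
$Y\le r^2/4$, all these $\rho_x$ lie in $[r/2,3r/2]$. Write $v_x=\rho_xu_x$ with
$|u_x|=1$, and $u_{x+1}=u_xe^{i\theta_x}$ with $|\theta_x|\le\pi$. On the same event,
\[
|\nabla v_x|^2\ge4\rho_x\rho_{x+1}\sin^2(\theta_x/2)\ge r^2\theta_x^2/\pi^2 ,
\]
\[
|r^2\theta_x-\rho_x\rho_{x+1}\sin\theta_x|
\lesssim r^2\theta_x^2+r\big(|\rho_x-r|+|\rho_{x+1}-r|\big)|\theta_x| .
\]
Summing over $x$ gives $|r^2\sum_x\theta_x-\mathcal J(v)|\lesssim Y$. Therefore
\[
|u_d-u_0|\lesssim\min\Big(1,\frac{Y+|\mathcal J(v)|}{r^2}\Big),
\]
and this bound holds trivially when $Y>r^2/4$. By (\ref{controlled}),
$\E|u_d-u_0|^2\lesssim d/L$. Finally
$|v_d-v_0|\le r|u_d-u_0|+|\rho_0-r|+|\rho_d-r|$, so that $\E|v_d-v_0|^2\lesssim d$.
This proves (\ref{holder}).

\subsection{The upper bound on the fillings}

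The operator $\Pi\gamma\Pi$ is diagonal in the states $L^{-1/2}e^{ipx}\omega_y$. Call
their occupations $N_k$, where $p=2\pi k/L$. By (\ref{bb}), (\ref{holder}) and
periodicity,
\[
\frac2L\sum_kN_k(1-\cos pd)\le\E|b_d-b_0|^2\lesssim d,\qquad1\le d\le L .
\]
We average over $1\le d\le\lceil L/\ell\rceil$. For $|k|>\ell$ the average of
$\cos pd$ is at most $\pi/(|p|\lceil L/\ell\rceil)\le1/2$. Hence
\[
\sum_{|k|>\ell}N_k\lesssim L^2/\ell .
\]
Let $N_j^*$ be the $j$-th largest of the $N_k$. Taking $\ell=\lfloor j/4\rfloor$ for
$j\ge4$, and using $N_j^*\le fL^2$ otherwise, we get
\begin{equation}
N_j^*\lesssim L^2/j^2\qquad\text{for all }j .
\label{upper}
\end{equation}
Since $\gamma\le2\Pi\gamma\Pi+2Q\gamma Q$, equation (\ref{blocks}) gives
$\lambda_j\lesssim L^2/j^2+L$. This is the upper bound in (\ref{main1}).

\section{A general inequality and its consequences}

The remaining statements say that the condensate cannot gather on few states. They
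rest on a number-conserving form of the argument of Hohenberg, Mermin and Wagner
\cite{hmw}, which Fischer applied to elongated traps \cite{fischer}.

Consider any finite graph, with the hopping term of (\ref{ham}) and any interaction
which is a function of the $n_i$. Assume that $N$ has finite moments in the Gibbs
state. Let $\Phi$ and $\Phi'_i=e^{i\alpha_i}\Phi_i$, with $\alpha_i$ real, be
orthogonal unit vectors supported in a set $\Lambda$. Let $\nu$ and $\nu'$ be their
mean occupations, and let $N_\Lambda=\sum_{i\in\Lambda}n_i$. Then for every $M>0$
\begin{equation}
\nu\le\nu'+\frac{\av{N_\Lambda^2}}M+\sqrt{\beta M(\nu'+1)\mathcal D},\qquad
\mathcal D=\sum_{{\rm links}\ (i,j)}|e^{i\alpha_i}-e^{i\alpha_j}|^2\av{n_i+n_j} .
\label{general}
\end{equation}

To prove this we use Bogoliubov's inequality \cite{hmw},
\[
|\av{[X,O]}|^2\le\frac\beta2\av{OO^\dagger+O^\dagger O}\,\av{[X^\dagger,[H,X]]} .
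\]
We take $X=\sum_ie^{i\alpha_i}n_i$ and $O=a^\dagger(\Phi)a(\Phi')\Theta$, where $\Theta$
projects on $N_\Lambda\le M$. This projector commutes with $X$ and with
$a^\dagger(\Phi)a(\Phi')$. If $n$ and $n'$ are the number operators of the two states,
\[
[X,O]=(n'-n)\Theta,\qquad OO^\dagger+O^\dagger O=(2nn'+n+n')\Theta\le2M(n'+1) .
\]
The interaction commutes with $X$, so the double commutator is
$\sum_{i,j}A_{ij}|e^{i\alpha_i}-e^{i\alpha_j}|^2a_i^\dagger a_j$, whose average is at
most $\mathcal D$. Since $\av{(n-n')\Theta}\ge\nu-\nu'-\av{N_\Lambda^2}/M$, inequality
(\ref{general}) follows.

On the comb we choose $\alpha_{(x,y)}=2\pi kx/L$. Only the backbone links contribute,
and
\begin{equation}
\mathcal D\lesssim k^2\av{N_b}/L^2 .
\label{twist}
\end{equation}

\subsection{The macroscopic filling of the excited states}

Let $g<\infty$ and $f>f_c$. Call $\nu_k$ the occupation of the backbone state
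$L^{-1/2}e^{ipx}\delta_{y0}$. We show that
\begin{equation}
\nu_k\gtrsim\frac{L^2}{1+k^2},\qquad |k|\le\sqrt L .
\label{lower}
\end{equation}

Suppose first that $U\ge L^{-3}$, so that $\kappa^2=UL$. Then (\ref{variance}) gives
$\av{N_b^2}\lesssim L^4$. We have $C(d)\ge0$, because $\Gamma$ has nonnegative matrix
elements in the occupation basis. By (\ref{total}) and (\ref{holder}), it follows that
$\nu_0=\sum_dC(d)\gtrsim L^2$. We apply (\ref{general}) with $\Lambda$ the backbone and
with $M$ a multiple of $L^2$ so large that $\av{N_b^2}/M\le\nu_0/2$. For $k\ne0$ this
gives
\[
L^2\lesssim\nu_k+|k|L\sqrt{\nu_k+1},
\]
which implies (\ref{lower}).

Suppose now that $U<L^{-3}$. Then $\kappa=1/L$, so $S(\Gamma)\lesssim1$, and
$\delta_-\lesssim L^{-2}$ by (\ref{dminus}). By (\ref{cov}) and the Schwarz inequality,
the $k$-th backbone mode of $\psi^0$ has variance
\[
s_k\gtrsim(h_p^{-1})_{00}\ge\frac{\omega_0^2}{\av{\omega,h_p\omega}}
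\gtrsim\frac{L^2}{1+k^2} .
\]
The same mode of $\psi$ has second moment $\nu_k+1$, so its differential entropy is at
most $\ln[\pi e(\nu_k+1)]$. The relative entropy of the two modes is thus at least
$\ln[s_k/(\nu_k+1)]-1$. It is also at most $S(\Gamma)$, and (\ref{lower}) follows again.

The restriction of $\gamma$ to the backbone has eigenvalues $\nu_k$. The min-max
principle and (\ref{lower}) then give the lower bound in (\ref{main1}).

For fixed $j$, equation (\ref{blocks}) gives $\lambda_j=N_j^*+o(L^2)$. By (\ref{total}),
\[
n_{TD}(g)-L^{-2}\sum_{j\le\ell}\lambda_j=L^{-2}\sum_{j>\ell}N_j^*+o(1) .
\]
This is $\lesssim1/\ell$ by (\ref{upper}), and it is $\gtrsim1/\ell$ by (\ref{main1})
for $\ell<j\le2\ell$. Part (b) is proved.

Finally, $C(0)-C(d)=L^{-1}\sum_k\nu_k(1-\cos pd)$. For $\sqrt L\le d\le L/2$ we keep the
terms with $L/(4d)\le k\le L/(2d)$. There are $\gtrsim L/d$ of them, each with
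$1-\cos pd\ge1$ and $\nu_k\gtrsim d^2$. Hence $C(0)-C(d)\gtrsim d$. With (\ref{total})
and (\ref{holder}) this proves part (c).

\subsection{The absence of condensation above the threshold}

Let $UL\to\infty$; here $U$ need not be small or even bounded. The state $\Gamma$
minimizes the free energy among states with $\av N=fL^2$. Its entropy is $O(L^2)$ by
subadditivity and concavity, and its hopping energy is at least $-4fL^2$. Comparing with
a mixture of occupation states in which all $n_i\le f+1$, we find
\begin{equation}
\sum_i\av{n_i^2}\lesssim(1+1/U)L^2 .
\label{square}
\end{equation}
By the Schwarz inequality,
\begin{equation}
\av{N_b}\lesssim\epsilon^4L^2,\qquad
\epsilon=\Big(\frac1L+\frac1{UL}\Big)^{1/8}\to0 .
\label{empty}
\end{equation}

We also need $\av{N^2}\lesssim L^4$. For $U\ge U_0$, with $U_0>0$ fixed, this follows
from (\ref{square}). For small $U$, fix $\mu_1<\mu_2<\mu_3<-2$ with
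$f_{\rm th}(\mu_1)>f+1$. Let $P_F(\mu)$ be $T\ln Z$ for $L$ uncoupled free fingers. At
these three values of $\mu$,
\[
P_F(\mu)-cUL^2\le P(\mu)\le P_F(\mu)+2L/U .
\]
The first inequality uses the uncoupled free state as a trial state. The second holds
because the backbone hopping is at least $-2N_b$ and $Un^2/2-2n\ge-2/U$.

By convexity, the mean particle number at $\mu_2$ is at least
\[
\frac{P(\mu_2)-P(\mu_1)}{\mu_2-\mu_1}\ge\big(f+1-c'U-o(1)\big)L^2 .
\]
If $U_0$ is small enough, this forces $\mu_L<\mu_2$ for $U<U_0$ and large $L$. With
$s=\mu_3-\mu_2$ we then have $\av{e^{\beta sN}}\le e^{\beta P(\mu_3)}\le e^{c''L^2}$,
which gives $\av{N^2}\lesssim L^4$.

Choose an eigenvector $\Phi$ of $\gamma$ with eigenvalue $\lambda_1$ and definite
momentum, and let $\ell=\lceil1/\epsilon\rceil<L$. The vectors $e^{2\pi ikx/L}\Phi$,
$0\le k\le\ell$, are orthonormal. One of those with $k\ge1$ therefore has occupation at
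most $fL^2/\ell$. We apply (\ref{general}) to it, with $\Lambda$ the whole comb and
$M=\ell L^2$. By (\ref{twist}) and (\ref{empty}),
\begin{equation}
\lambda_1\lesssim\frac{L^2}\ell+\ell L\sqrt{\av{N_b}}\lesssim\epsilon L^2 .
\end{equation}
This proves part (a) for $g=\infty$ and completes the proof of the theorem.

\section{Concluding Remarks}

The condensation on many states found in Ref.~\cite{bbcv} for free bosons persists under
an on-site repulsion up to $U\sim1/L$, with the same critical temperature and the same
$j^{-2}$ law for the fillings. For $U\ll1/L$ the total filling of the condensate keeps
its free value $f-f_c$. For $U\sim g/L$ the repulsion raises the chemical potential and
moves particles to the fingers, by the amount determined by (\ref{nls}). For $U\gg1/L$
no state is macroscopically occupied. In particular, at positive temperature no repulsive
coupling produces a condensate in a single state.

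The theorem concerns the grand canonical ensemble on the periodic comb. It gives the sum
of the fillings exactly, but the individual fillings only up to constant factors. Their
limiting values, known for $U=0$ from Ref.~\cite{bbcv}, are not determined here for the
interacting model.

\begin{thebibliography}{99}

\bibitem{epl} R. Burioni, D. Cassi, I. Meccoli, M. Rasetti, S. Regina, P. Sodano and
A. Vezzani, Europhys. Lett. {\bf 52}, 251 (2000); R. Burioni, D. Cassi, M. Rasetti,
P. Sodano and A. Vezzani, J. Phys. B {\bf 34}, 4697 (2001).

\bibitem{bbcv} P. Buonsante, R. Burioni, D. Cassi and A. Vezzani, {\it Bose-Einstein
condensation on inhomogeneous networks: mesoscopic aspects versus thermodynamic limit},
Phys. Rev. B {\bf 66}, 094207 (2002), arXiv:cond-mat/0209095.

\bibitem{blp} M. van den Berg, J. T. Lewis and J. V. Pul\'e, Helv. Phys. Acta {\bf 59},
1271 (1986).

\bibitem{matsui} T. Matsui, {\it BEC of free bosons on networks}, arXiv:math-ph/0509003.

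\bibitem{fgi} F. Fidaleo, D. Guido and T. Isola, {\it Bose Einstein condensation on
inhomogeneous amenable graphs}, arXiv:0812.0274; F. Fidaleo, {\it Harmonic analysis on
inhomogeneous amenable networks and the Bose-Einstein condensation}, arXiv:2104.02515.

\bibitem{conf} P. Buonsante, R. Burioni, D. Cassi, V. Penna and A. Vezzani, Phys. Rev. B
{\bf 70}, 224510 (2004).

\bibitem{rp} L. Radzihovsky and E. Pellett, {\it Quantum phases and transitions of bosons
on a comb lattice}, arXiv:2412.06915.

\bibitem{bk} J. Bolte and J. Kerner, {\it Instability of Bose-Einstein condensation on
quantum graphs under repulsive perturbations}, arXiv:1411.7330.

\bibitem{bkps} C. Boccato, J. Kerner, M. Pechmann and W. Spitzer, {\it Existence and
absence of Bose-Einstein condensation in the interacting random Kac-Luttinger model},
arXiv:2606.30277.

\bibitem{psw} D. S. Petrov, G. V. Shlyapnikov and J. T. M. Walraven, Phys. Rev. Lett.
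{\bf 87}, 050404 (2001); G. Ceccarelli, F. Delfino, M. Mesiti and E. Vicari,
arXiv:1606.00579.

\bibitem{lnr} M. Lewin, P. T. Nam and N. Rougerie, J. \'Ec. polytech. Math. {\bf 2}, 65
(2015); for a recent development see H. Liang, arXiv:2609.26518.

\bibitem{po} O. Penrose and L. Onsager, Phys. Rev. {\bf 104}, 576 (1956).

\bibitem{lind} G. Lindblad, Commun. Math. Phys. {\bf 40}, 147 (1975).

\bibitem{tal} M. Talagrand, Geom. Funct. Anal. {\bf 6}, 587 (1996).

\bibitem{simon} B. Simon, Phys. Rev. Lett. {\bf 36}, 1083 (1976).

\bibitem{dls} H. Falk and L. W. Bruch, Phys. Rev. {\bf 180}, 442 (1969); F. J. Dyson,
E. H. Lieb and B. Simon, J. Stat. Phys. {\bf 18}, 335 (1978).

\bibitem{mm} L. Modica and S. Mortola, Boll. Un. Mat. Ital. B {\bf 14}, 285 (1977).

\bibitem{hmw} N. D. Mermin and H. Wagner, Phys. Rev. Lett. {\bf 17}, 1133 (1966);
P. C. Hohenberg, Phys. Rev. {\bf 158}, 383 (1967).

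\bibitem{fischer} U. R. Fischer, Phys. Rev. Lett. {\bf 89}, 280402 (2002).

\end{thebibliography}

\end{document}
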